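\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{maincorollary*}{Main Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal continuous dependence]{Optimal continuous dependence estimates for degenerate parabolic-hyperbolic equations with L\'evy noise}
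\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate parabolic-hyperbolic equation; L\'evy noise; continuous dependence; sup-convolution; optimal exponent.}

\begin{document}

\begin{abstract}
We study how $BV$ solutions of a degenerate parabolic-hyperbolic equation depend on the coefficients of a multiplicative L\'evy noise. Koley, Majee and Vallet proved a weighted $L^1$ estimate with H\"older exponent $1/2$ when the flux has a bounded second derivative. We remove the weight and raise the exponent to $4/5$. If the flux is only Lipschitz, we show that the optimal exponent is $2/3$. More generally, for a flux of class $C^{1,\alpha}$, $0\le\alpha\le1$, and a diffusion matrix of class $C^{1,\beta-1}$, $1\le\beta\le2$, we obtain the exponent $\min\{\frac{2+2\alpha}{3+\alpha},\frac{2+2\beta}{4+\beta}\}$, and we prove that it is optimal in every dimension $d\ge2$. Lipschitz dependence fails whenever $\alpha<1$ or $\beta<2$, even for scalar diffusions.
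\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The coefficients of a stochastic conservation law are seldom known exactly, so one would like to know how far the solution can move when they are changed. We consider this question for the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
du=\Div\big(f(u)+a(u)\nabla u\big)\,dt+\sigma(u)\,dW+\displaystyle\int_{|z|>0}\eta(u;z)\,\widetilde N(dz,dt)&\text{in }(0,T)\times\R^d,\\
u(0)=u_0 .
\end{cases}
\end{equation}
Here $W$ is a real Brownian motion and $\widetilde N=N-m(dz)\,dt$ is an independent compensated Poisson random measure, both relative to a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfying the usual conditions. The matrix $a$ is symmetric and nonnegative, and it may vanish on intervals. We call the diffusion \emph{scalar} if $a=A'I$, in which case the second order term is $\Delta A(u)$.

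Given a second pair of noise coefficients $(\widetilde\sigma,\widetilde\eta)$, we measure its distance from $(\sigma,\eta)$ by
\begin{equation}\label{eq:eps}
\eps:=\sup_{k\ne0}\frac1{|k|}\Big(|\sigma(k)-\widetilde\sigma(k)|^2+\int_{|z|>0}|\eta(k;z)-\widetilde\eta(k;z)|^2\,m(dz)\Big)^{1/2}.
\end{equation}
Up to a factor $\sqrt2$, this is the quantity $\max\{\mathcal E(\sigma,\widetilde\sigma),\sqrt{\mathcal D(\eta,\widetilde\eta)}\}$ of \cite{KMV}. We look for the largest power of $\eps$ that controls the distance between the two solutions.

\subsection{Stochastic Balance Laws}
For $a=0$, well-posedness with multiplicative noise is due to Feng and Nualart \cite{FN} and to Debussche and Vovelle \cite{DV}. Continuous dependence for $BV$ solutions was established by Chen, Ding and Karlsen \cite{CDK} for Brownian noise, and by Biswas, Koley and Majee \cite{BKM} for jump noise. These estimates are linear in the perturbation of the noise. They hold in weighted $L^1$ spaces and require $f''\in L^\infty$.

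\subsection{Degenerate Stochastic Balance Laws}
For well-posedness in the presence of a degenerate diffusion we refer to Bauzet, Vallet and Wittbold \cite{BVW}, Debussche, Hofmanov\'a and Vovelle \cite{DHV}, and Biswas, Majee and Vallet \cite{BMV}. The work closest to ours is that of Koley, Majee and Vallet \cite{KMV}. For scalar diffusions with $A''$ and $f''$ bounded, and an integrable weight $0\le\Phi\le1$, they compare $u$ with the solution $v$ for data $(v_0,g,B,\widetilde\sigma,\widetilde\eta)$ and prove
\begin{equation}\label{eq:KMV}
\E\int|u(t)-v(t)|\,\Phi\,dx\le C\Big(\E\|u_0-v_0\|_1+t\|f'-g'\|_\infty+\sqrt{t\|A'-B'\|_\infty}+(\eps+\eps^{1/2})\sqrt t\Big),
\end{equation}
with $C$ depending on $\|\Phi\|_1$. Chen and Pang \cite{CP} later treated matrix diffusions with Brownian noise on the torus. They assume that $f'$ is H\"older continuous and that $\sqrt a$ is H\"older continuous of order greater than $1/2$. They also allow $x$-dependent fluxes and non-Lipschitz $\sigma$, which we do not. Fractional diffusions are studied in \cite{BKV,Ch}.

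These works double the space variable at a scale $\delta$ and smooth the absolute value at a scale $\xi$. If $f\in C^{1,\alpha}$ and $a\in C^{1,\beta-1}$, the computation of \cite{KMV} leaves the error $\eps^2/\xi+\xi^\alpha+\delta+\xi^\beta/\delta$. The best choice of $\xi$ and $\delta$ then gives the exponent
\begin{equation}\label{eq:old}
\min\Big\{\frac{2\alpha}{1+\alpha},\frac{2\beta}{2+\beta}\Big\}.
\end{equation}
Thus the proof of \eqref{eq:KMV} can be tuned to give $2/3$ in place of $1/2$. We are not aware of earlier lower bounds that exclude the exponent $1$.

\subsection{Scope and Outline of the Paper}
We prove an unweighted estimate with the exponent
\begin{equation}\label{eq:theta}
\theta=\min\{\theta_1,\theta_2\},\qquad\theta_1=\frac{2+2\alpha}{3+\alpha},\quad\theta_2=\frac{2+2\beta}{4+\beta},\qquad 0\le\alpha\le1\le\beta\le2 .
\end{equation}
It exceeds \eqref{eq:old} unless $(\alpha,\beta)=(1,2)$, where both equal $1$. We also prove that $\theta_1$ is optimal in every dimension, and that $\theta_2$ is optimal for $d\ge2$. The example for $\theta_2$ uses a matrix diffusion. For scalar diffusions with $\theta_2<\theta_1$ we do not determine the optimal exponent. In particular, under the hypotheses of \eqref{eq:KMV} we show only that it lies in $[4/5,1)$.

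The gain comes from replacing the average over translations by a supremum. We compare $u$ with a sup-convolution of $v$, built so that the graph of $v$ is lifted only where it is almost flat and is merely translated elsewhere. Sup-convolutions, and the way we treat their second derivatives, come from the theory of viscosity solutions \cite{CIL}. A supremum has a singular It\^o correction, which we control by averaging over two shape parameters.

Section~\ref{sec:tech} states the results. Section~\ref{sec:apriori} introduces a splitting scheme and settles the dependence on $u_0$, $f$ and $a$. The Main Theorem is proved in Section~\ref{sec:main} and its optimality in Section~\ref{sec:opt}. Section~\ref{sec:scalar} contains the counterexample for scalar diffusions. The approximation arguments are collected in the Appendix.

\section{Technical Framework and Statement of the Main Results}\label{sec:tech}
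We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $TV$ for the total variation. We put $\bA(k)=\int_0^ka$, and $\rho_\delta$ denotes a standard mollifier supported in the ball $B_\delta$. The constants $C$ and $c$ are positive and may change between occurrences. For scalar diffusions, the following are the standing assumptions of \cite{KMV}.
\begin{itemize}
\item[(A.1)] $u_0$ is $\mathcal F_0$-measurable and $\cN(u_0):=\E\big[\|u_0\|_1+\|u_0\|_2^2+TV(u_0)\big]<\infty$.
\item[(A.2)] $a$ is bounded and Lipschitz, with values in the symmetric nonnegative $d\times d$ matrices.
\item[(A.3)] $f:\R\to\R^d$ is Lipschitz and $f(0)=0$.
\item[(A.4)] $\sigma$ is Lipschitz and $\sigma(0)=0$.
\item[(A.5)] $\eta(0;z)=0$ and $|\eta(k;z)-\eta(l;z)|\le\lambda^*|k-l|(|z|\wedge1)$ for some $\lambda^*<1$.
\item[(A.6)] $m$ is a Radon measure on $\R\setminus\{0\}$ with $\int(1\wedge z^2)\,m(dz)<\infty$.
\end{itemize}
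A \emph{weak solution} is a predictable process in $L^2(\Omega\times(0,T);H^1(\R^d))$ that satisfies \eqref{eq:main} in $H^{-1}(\R^d)$.

\begin{prop}\label{prop:visc}
Assume \textup{(A.1)--(A.6)}. For $\nu>0$, problem \eqref{eq:main} with $a+\nu I$ in place of $a$ has a unique weak solution $u_\nu$. There is a process $u$ such that
\[
\E\|u_\nu(t)-u(t)\|_1\le C_d\sqrt{\nu t}\;\E\,TV(u_0)\qquad\text{for all }\nu>0,\ t\in[0,T].
\]
\end{prop}

\begin{defi}
We call $u$ the \emph{solution} of \eqref{eq:main}.
\end{defi}

For scalar diffusions, \eqref{eq:main} has a unique stochastic entropy solution, and $u_\nu$ converges to it locally in $L^1$; see \cite{BVW,BMV} and \cite[Sections 3 and 4]{KMV}. In that case, therefore, our solution is the $BV$ entropy solution of \cite{KMV}.

For $0\le\gamma\le1$ put $[F]_\gamma=\operatorname{ess\,sup}_{k\neq l}|F(k)-F(l)|/|k-l|^\gamma$. Given $0\le\alpha\le1\le\beta\le2$, consider the condition
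\begin{equation}\label{eq:H}
\|f'\|_\infty+[f']_\alpha+\|a\|_\infty+\|a'\|_\infty+[a']_{\beta-1}+\Lip\sigma+\Lip\widetilde\sigma+\int(1\wedge z^2)\,m(dz)\le\Lambda .
\end{equation}
For $(\alpha,\beta)=(0,1)$ it follows, with some $\Lambda$, from the standing assumptions.

\begin{maintheorem*}[Continuous dependence estimate]
Let $u$ and $v$ be the solutions for two sets of data $(u_0,f,a,\sigma,\eta)$ and $(v_0,g,b,\widetilde\sigma,\widetilde\eta)$ satisfying \textup{(A.1)--(A.6)} and \eqref{eq:H}. Let $\eps$ and $\theta$ be given by \eqref{eq:eps} and \eqref{eq:theta}. Then, for every $t\in[0,T]$,
\begin{align*}
\E\|u(t)-v(t)\|_1\le{}&\E\|u_0-v_0\|_1+\Big(t\|f'-g'\|_\infty+C_d\sqrt t\,\big\|\sqrt a-\sqrt b\big\|_\infty\Big)\E\,TV(u_0)\\
&+C\,\cN(u_0)\,\big(\eps\sqrt t\,\big)^\theta ,
\end{align*}
where $C_d$ depends only on $d$, and $C$ only on $d$, $T$ and $\Lambda$.
\end{maintheorem*}

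In the next two theorems, a \emph{test sequence} is a sequence of pairs of data satisfying (A.1)--(A.6) and \eqref{eq:H} with one fixed $\Lambda$, such that $f=g$, $a=b$ and $0<\eps\to0$. The initial data $u_0=v_0$ are required to be deterministic, bounded in $BV\cap L^\infty$, and supported in a fixed ball.

\begin{thm}[Optimality]\label{thm:opt}
Let $0\le\alpha\le1\le\beta\le2$. There are $c>0$ and test sequences with $\sigma=0$ and $\eta=\widetilde\eta=0$ for which, for all $t\in[\frac12,1]$,
\begin{itemize}
\item[(i)] $a=0$ and $\E\|u(t)-v(t)\|_1\ge c\,\eps^{\theta_1}$, in any dimension $d\ge1$;
\item[(ii)] $f=0$ and $\E\|u(t)-v(t)\|_1\ge c\,\eps^{\theta_2}$, in any dimension $d\ge2$.
\end{itemize}
\end{thm}

\begin{thm}[Failure of Lipschitz dependence]\label{thm:scalar}
Let $d\ge1$ and $1\le\beta<2$. There are $c>0$, $\theta_0<1$, and a test sequence with $f=0$ and scalar diffusions, for which $\E\|u(\frac14)-v(\frac14)\|_1\ge c\,\eps^{\theta_0}$.
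\end{thm}

Taking $(\alpha,\beta)=(0,1)$, $(1,1)$ and $(1,2)$ in these three results gives the following picture for the equation of \cite{KMV}.

\begin{maincorollary*}[Scalar diffusions]
Let $a=A'I$ and assume \textup{(A.1)--(A.6)}.
\begin{itemize}
\item[(i)] With no further hypothesis, the estimate of the Main Theorem holds with $\theta=2/3$, and this exponent is optimal in every dimension.
\item[(ii)] If $f''\in L^\infty$, it holds with $\theta=4/5$, and it fails for all $\theta$ sufficiently close to $1$.
\item[(iii)] If $f'',A'''\in L^\infty$, it holds with the optimal exponent $\theta=1$.
\end{itemize}
\end{maincorollary*}

Since $|\sqrt{A'}-\sqrt{B'}|\le\sqrt{|A'-B'|}$, the diffusion term of \eqref{eq:KMV} is improved as well.

\section{A Priori Estimates}\label{sec:apriori}
We regard $G(k)=(\sigma(k),\eta(k;\cdot))$ as an element of $\mathcal H=\R\oplus L^2(m)$, and abbreviate the two noise terms of \eqref{eq:main} to $G(u)\,d\cM$. Thus $\|G(k)-\widetilde G(k)\|_{\mathcal H}\le\eps|k|$. We work with a splitting scheme in the spirit of \cite{HR,KS}.

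Call the data \emph{regular} if the following hold for some $\nu,R>0$.
\begin{itemize}
\item $f'$ and $a$ are smooth and bounded with all their derivatives, and $a\ge\nu I$.
\item $\sigma$ and $\eta(\cdot;z)$ are smooth, uniformly in $z$, and vanish for $|k|\ge R$. Moreover $\eta=0$ for $|z|\le1/R$.
\item $u_0$ takes finitely many values in $C_c^\infty(\R^d)$, and $|u_0|\le R$.
\end{itemize}
For such coefficients, classical parabolic theory \cite[Chapter V]{LSU} shows that
\begin{equation}\label{eq:det}
\partial_tw=\cL w:=f'(w)\cdot\nabla w+a(w):D^2w+a'(w)\nabla w\cdot\nabla w
\end{equation}
has a global smooth solution for Schwartz initial data, and that it stays in the Schwartz class. The $L^p$ norms and the total variation of $w$ do not increase, and $\frac d{dt}\|w\|_2^2\le-2\nu\|\nabla w\|_2^2$.

Fix a small $\tau>0$ and put $t_n=n\tau$. Let $\varsigma_n$ be the first time after $t_n$ at which $|W-W(t_n)|=\tau^{1/4}$ or $N$ has an atom with $|z|>1/R$. If there is no such time before $t_{n+1}$, let $\varsigma_n=t_{n+1}$. Set
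\[
Z_n(k)=\int_{(t_n,\varsigma_n]}G(k)\,d\cM .
\]
The \emph{splitting approximation} $U$ starts from $u_0$, solves \eqref{eq:det} on each interval $[t_n,t_{n+1})$, and is updated by
\[
U(t_{n+1})=U_n^-+Z_n(U_n^-),\qquad U_n^-:=U(t_{n+1}-).
\]
Note that $U_n^-$ is $\mathcal F_{t_n}$-measurable, while $Z_n$ is independent of $\mathcal F_{t_n}$. For two sets of data we use the same $R$, and hence the same $\varsigma_n$.

At most one jump $z$ contributes to $Z_n$. With $z=0$ if there is none,
\[
\Lip Z_n\le\Lambda|W(\varsigma_n)-W(t_n)|+\lambda^*(|z|\wedge1)+\tau\, m(|z|>1/R).
\]
Hence, for all sufficiently small $\tau$,
\begin{equation}\label{eq:Z}
\begin{gathered}
Z_n(0)=0,\qquad\E Z_n(k)=0,\qquad\Lip Z_n\le1,\\
\E(\Lip Z_n)^2\le C_\Lambda\tau,\qquad\E|Z_n(k)-\widetilde Z_n(k)|^2\le\tau\eps^2k^2 .
\end{gathered}
\end{equation}
In particular $k\mapsto k+Z_n(k)$ is nondecreasing, and so
\begin{equation}\label{eq:mono}
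\E\big(k+Z_n(k)-l-Z_n(l)\big)_+=(k-l)_+ .
\end{equation}
Also $\E|k+Z_n(k)|^p\le(1+C\tau)|k|^p$ for $p=2,4$. We conclude that, for $t\le T$,
\begin{equation}\label{eq:apriori}
\begin{gathered}
\E\|U(t)\|_1\le\E\|u_0\|_1,\qquad\E\,TV(U(t))\le\E\,TV(u_0),\\
\E\|U(t)\|_p^p\le C\,\E\|u_0\|_p^p\quad(p=2,4),\qquad\nu\,\E\int_0^T\|\nabla U\|_2^2\,dt\le C\,\E\|u_0\|_2^2 .
\end{gathered}
\end{equation}

We say that $w_n\to w$ \emph{locally} if $\sup_{t\le T}\E\|w_n(t)-w(t)\|_{L^1(B)}\to0$ for every ball $B$. The next result is proved in the Appendix.

\begin{prop}\label{prop:approx}
Assume \textup{(A.1)--(A.6)} and $a\ge\nu I$ with $\nu>0$. Then \eqref{eq:main} has a unique weak solution. It is obtained from splitting approximations with regular data by three successive local limits: first $\tau\to0$, then the regularization of the coefficients is removed, and then that of $u_0$.

The regularization does not increase $\eps$, $\|f'-g'\|_\infty$, or the left side of \eqref{eq:H}, and the diffusion matrices converge uniformly. The initial data converge in $L^1\cap L^2(\Omega\times\R^d)$, and their expected total variations converge.
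\end{prop}

By Fatou's lemma it is therefore enough to prove our upper bounds for splitting approximations, with constants independent of $\nu$ and $R$. By conditioning on $\mathcal F_0$ we may take the initial data deterministic.

We first treat equal noise coefficients. The deterministic part of the argument is due to Cockburn and Gripenberg \cite{CG} and to Chen and Karlsen \cite{CK}.

\begin{thm}\label{thm:same}
If $G=\widetilde G$, then
\begin{equation}\label{eq:same}
\E\|u(t)-v(t)\|_1\le\E\|u_0-v_0\|_1+\Big(t\|f'-g'\|_\infty+C_d\sqrt t\,\big\|\sqrt a-\sqrt b\big\|_\infty\Big)\E\,TV(u_0).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:same} and Proposition~\ref{prop:visc}]
Let $u=u(t,x)$ and $v=v(t,y)$ be splitting approximations, and write $\rho=\rho_\delta(x-y)$. Let $j$ be a smooth even convex approximation of $|\cdot|$, with $j(0)=0$ and $j'=\sgn$ outside $[-\xi,\xi]$. Between the times $t_n$ we differentiate $\iint j(u-v)\rho$ and integrate by parts with $\nabla_x+\nabla_y$, which annihilates $\rho$. The diffusion terms contribute
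\[
-\iint j''(u-v)\,(\nabla u-\nabla v)\cdot\big(a(u)\nabla u-b(v)\nabla v\big)\rho\le\iint j''(u-v)\,\nabla u\cdot\Gamma(u,v)\nabla v\,\rho ,
\]
where $\Gamma(k,l)=a(k)+b(l)-2\sqrt{a(k)}\sqrt{b(l)}$. Here we discarded the square $|\sqrt{a(u)}\nabla u-\sqrt{b(v)}\nabla v|^2$.

The right side equals $\sum_{p,q}\iint\rho\,\partial_{x_p}\partial_{y_q}S_{pq}(u,v)$, where $S(u,v)=\int_0^u\int_0^vj''(k-l)\Gamma(k,l)\,dl\,dk$. Since $D^2\rho_\delta$ is symmetric, we may replace $\Gamma$ by its symmetric part $(\sqrt{a(k)}-\sqrt{b(l)})^2$. One integration by parts in $y$ then gives the bound
\[
C_d\,\delta^{-1}\,TV(u)\sup_{|k-l|\le\xi}\big|\sqrt{a(k)}-\sqrt{b(l)}\big|^2 .
\]
As $\xi\to0$, the flux terms tend to $\iint\sgn(u-v)\big(f'(u)\cdot\nabla u-g'(v)\cdot\nabla v\big)\rho$. This is at most $\|f'-g'\|_\infty TV(u)$, because $(\Div_x+\Div_y)[\sgn(u-v)(g(u)-g(v))]$ integrates to zero against $\rho$.

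By \eqref{eq:mono}, the updates preserve $\E\iint|u-v|\rho$. Moreover $\iint|u-v|\rho$ differs from $\|u-v\|_1$ by at most $\delta\,TV(u)$. Hence, by \eqref{eq:apriori},
\[
\E\|u(t)-v(t)\|_1\le\E\|u_0-v_0\|_1+\Big(2\delta+t\|f'-g'\|_\infty+\frac{C_d\,t}\delta\big\|\sqrt a-\sqrt b\big\|_\infty^2\Big)\E\,TV(u_0).
\]
Optimizing in $\delta$ and using Proposition~\ref{prop:approx} proves \eqref{eq:same} for weak solutions of uniformly parabolic problems. Applied to $a+\nu I$ and $a+\nu'I$, it shows that $u_\nu$ is Cauchy, with the rate stated in Proposition~\ref{prop:visc}. Letting $\nu\to0$ gives \eqref{eq:same} in general.
\end{proof}

We record two further consequences of the construction. First, the solution satisfies \eqref{eq:main} against test functions in $C_c^\infty(\R^d)$, with the second order term written as $D^2:\bA(u)$. Second, two solutions with the same coefficients satisfy Kato's inequality: for $0\le\varphi\in C_c^\infty(\R^d)$,
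\begin{equation}\label{eq:kato}
\Big[\E\int(u-v)_+\varphi\Big]_0^t\le\E\int_0^t\!\!\int\one_{u>v}\Big\{\big(\bA(u)-\bA(v)\big):D^2\varphi-\big(f(u)-f(v)\big)\cdot\nabla\varphi\Big\}.
\end{equation}
Indeed, this is classical for smooth solutions of \eqref{eq:det}, it survives the updates by \eqref{eq:mono}, and its integrands are Lipschitz in $(u,v)$. No decay at infinity is used.

\section{Proof of the Main Theorem}\label{sec:main}
By Theorem~\ref{thm:same} and the triangle inequality, we may assume that $u_0=v_0$, $f=g$ and $a=b$. We may also assume that the data are regular. In this section, constants depend only on $d$, $T$ and $\Lambda$.

Put $\psi(k)=|\tanh k|$, with the convention $\psi'(0)=0$. This function is $1$-Lipschitz, and for $k\ne0$ it satisfies
\begin{equation}\label{eq:psi}
|k\psi'(k)|\le\psi(k)\le1\wedge|k|,\qquad\frac{k^2}{\psi(k)}\le|k|+k^2,\qquad|\psi'(k)|+|\psi''(k)|\le Ce^{-2|k|}.
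\end{equation}
Fix $0<\delta\le1$ and $0<\xi\le\frac18$. For $s\in[1,2]$, $\lambda\in\R$ and a Schwartz function $v$, define
\begin{gather*}
M_{s,\lambda}v(x)=\max_{|h|^2\le s\delta^2}\Big\{v(x+h)+\lambda\,r(h)\,\psi\big(v(x+h)\big)\Big\},\qquad r(h)=\xi\Big(s-\frac{|h|^2}{\delta^2}\Big),\\
v^\sharp(x)=\max_{|h|^2\le2\delta^2}|v(x+h)| .
\end{gather*}
Observe that $0\le r\le2\xi$, and that $r=0$ on the boundary of the ball. Our functional is
\begin{equation}\label{eq:J}
\cJ(u,v)=\int_1^2\!\!\int_1^2\!\!\int_{\R^d}\big(M_{s,\lambda}v-u\big)_+\,dx\,ds\,d\lambda\ \ge\ \int_{\R^d}(v-u)_+\,dx .
\end{equation}
No spatial weight is needed, because $\psi(0)=0$. We estimate the growth of $\cJ$ in each of the two steps of the scheme.

\begin{lem}\label{lem:det}
Let $u,v$ be Schwartz solutions of \eqref{eq:det}, and let $s\in[1,2]$, $\lambda\in[0,2]$. Then, for $t'<t''$,
\[
\Big[\int(M_{s,\lambda}v-u)_+\,dx\Big]_{t'}^{t''}\le Ce_0\int_{t'}^{t''}\|v^\sharp\|_1\,dt,\qquad e_0:=\frac{\xi^{1+\alpha}}\delta+\frac{\xi^{1+\beta}}{\delta^2}.
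\]
If $\lambda=0$, the right side may be replaced by $0$.
\end{lem}

\begin{proof}
Write $M=M_{s,\lambda}v$. Since $\psi=\max\{\tanh,-\tanh\}$, $M$ is a supremum of functions with uniformly bounded $C^2$ norms in $(t,x)$. It is therefore Lipschitz, semiconvex, and twice differentiable almost everywhere. Let $(t,x)$ be a point of twice differentiability, let $h$ be a maximizer, and put $y=x+h$. We claim that
\begin{equation}\label{eq:sub}
\partial_tM-\cL M\le Ce_0\,v^\sharp\qquad\text{at }(t,x).
\end{equation}
Below, $v$ and its derivatives are evaluated at $(t,y)$.

If $\lambda r(h)\psi(v)=0$, the translate $v(\cdot,\cdot+h)$ touches $M$ from below at $(t,x)$, and so $\partial_tM\le\cL M$.

Otherwise $h$ is an interior point of the ball and $\psi$ is smooth near $v(t,y)$. The function
\[
(\bar t,\bar x,\bar y)\longmapsto M(\bar t,\bar x)-v(\bar t,\bar y)-\lambda r(\bar y-\bar x)\psi\big(v(\bar t,\bar y)\big)
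\]
has a local minimum at $(t,x,y)$. With $\kappa=1+\lambda r\psi'(v)$, the first order conditions read
\[
\partial_tM=\kappa\,\partial_tv,\qquad\nabla M=\kappa\nabla v=-\lambda\psi(v)\nabla r .
\]
We therefore have
\begin{equation}\label{eq:small}
|M-v|\le4\xi,\qquad|\kappa-1|\le4\xi,\qquad|\nabla M|+|\nabla v|\le C\psi(v)\,\xi/\delta .
\end{equation}
The second order condition in the direction $(0,p,q)$ is
\begin{align*}
\kappa D^2v[q,q]-D^2M[p,p]\le-\lambda\Big\{&r\psi''(v)(\nabla v\cdot q)^2+2\psi'(v)(\nabla v\cdot q)\,\nabla r\cdot(q-p)\\
&+\psi(v)D^2r[q-p,q-p]\Big\}.
\end{align*}
Take $p=\sqrt{a(M)}\,e_i$ and $q=\sqrt{a(v)}\,e_i$, and sum over $i=1,\dots,d$. Lemma~\ref{lem:sqrt} gives $|p-q|\le C\xi^{\beta/2}$, so
\[
\kappa\,a(v):D^2v-a(M):D^2M\le C\psi(v)\,\frac{\xi^3+\xi^{2+\beta/2}+\xi^{1+\beta}}{\delta^2}\le C\psi(v)\frac{\xi^{1+\beta}}{\delta^2}.
\]
The other terms of $\partial_tM-\cL M=\kappa\cL v-\cL M$ are
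\[
\big(f'(v)-f'(M)\big)\cdot\nabla M+\big(\kappa a'(v)-\kappa^2a'(M)\big)\nabla v\cdot\nabla v\le C\psi(v)\Big(\xi^\alpha\frac\xi\delta+\xi^{\beta-1}\frac{\xi^2}{\delta^2}\Big),
\]
by \eqref{eq:small} and \eqref{eq:H}. Since $\psi(v)\le v^\sharp(t,x)$, this proves \eqref{eq:sub}.

The singular part of the measure $D^2M$ is nonnegative. Hence
\[
\partial_tM\le\Div\big(f(M)+a(M)\nabla M\big)+Ce_0v^\sharp
\]
in distributions. Subtract the equation for $u$ and test with $1\wedge\big((M-u)_+/\gamma\big)$. As $a\ge0$ and $f,a$ are Lipschitz, the divergence terms contribute at most
\[
C\iint_{\{0<M-u<\gamma\}}(1+|\nabla u|)\,|\nabla(M-u)| .
\]
This tends to $0$ as $\gamma\to0$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:noise}
Let $u,v$ be deterministic Schwartz functions. Let $Y,Z$ be random $1$-Lipschitz functions on $\R$ with $Y(0)=Z(0)=0$ and $\E Y(k)=\E Z(k)=0$ for all $k$. Put $L=\Lip Z$. Then, with the convention $0/0=0$,
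\[
\E\,\cJ\big(u+Y(u),v+Z(v)\big)\le\cJ(u,v)+C\xi\,\E L^2\,\big(\|u\|_1+\|v^\sharp\|_1\big)+\frac C\xi\int\frac{\E|Y(u)-Z(u)|^2}{\psi(u)}\,dx .
\]
\end{lem}

\begin{proof}
Fix $x$ and write $u=u(x)$, $v^\sharp=v^\sharp(x)$. For $s,\lambda\in[1,2]$ put
\[
c_h=v(x+h),\quad p_h=r(h)\psi(c_h),\quad M=M(\lambda)=\max_h(c_h+\lambda p_h),\quad\widetilde M=M_{s,\lambda}\big(v+Z(v)\big)(x).
\]
Choose a maximizer for $M$, not depending on $Y$ or $Z$, and mark the corresponding quantities by $*$. Since $|M-c_*|\le4\xi\psi(c_*)$, we have $\frac12\psi(c_*)\le\psi(M)\le2\psi(c_*)$. The random variables
\[
X=\big(1+\lambda r_*\psi'(c_*)\big)Z(c_*),\qquad D=X-Y(u)
\]
have mean zero, and \eqref{eq:psi} gives
\begin{equation}\label{eq:X}
|X-Z(M)|\le CL\xi\,\psi(M).
\end{equation}
Let $\Delta=|Y(u)-Z(u)|$. We shall prove that
\begin{equation}\label{eq:goal}
\big(\widetilde M-u-Y(u)\big)_+\le(M-u)_++\one_{M>u}D+e,
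\end{equation}
with an error $e\ge0$ satisfying
\begin{equation}\label{eq:err}
\int_1^2\!\!\int_1^2e\,ds\,d\lambda\le CL^2\xi\big(|u|+v^\sharp\big)+\frac{C\Delta^2}{\xi\psi(u)} .
\end{equation}
The lemma follows on taking expectations and integrating. Let $L_0\le\frac12$ be a small absolute constant, to be fixed in Steps 2 and 3.

\smallskip\noindent\emph{Step 1: the case $L>L_0$.} The map $k\mapsto k+Z(k)$ is nondecreasing and $c_h\le M$, so $\widetilde M\le M+Z(M)+C\xi v^\sharp$. By the same monotonicity,
\[
\big(M+Z(M)-u-Z(u)\big)_+=(M-u)_++\one_{M>u}\big(Z(M)-Z(u)\big).
\]
Together with \eqref{eq:X}, this gives \eqref{eq:goal} with $e=2\Delta+C\xi v^\sharp$. Since $2\Delta\le\Delta^2/(\xi\psi(u))+\xi|u|$ and $L>L_0$, \eqref{eq:err} holds.

\smallskip\noindent\emph{Step 2: the average in $\lambda$, for $L\le L_0$.} Put $F(k)=\psi(k+Z(k))-\psi(k)$. Then
\[
\widetilde M=\max_h(c_h+\lambda p_h+\zeta_h),\qquad\zeta_h=Z(c_h)+\lambda r(h)F(c_h).
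\]
The number $k+Z(k)$ lies between $k/2$ and $3k/2$. Hence \eqref{eq:psi} yields
\[
|F(k)|\le CL\psi(k),\qquad\Lip F\le CL,\qquad|F(k)-\psi'(k)Z(k)|\le CL^2|k| .
\]
The last bound gives $|\zeta_*-X|\le CL^2\xi v^\sharp$. Let $\gamma_h=M-c_h-\lambda p_h\ge0$. We have
\[
|r(h)-r_*|\,\psi(c_*)\le|p_h-p_*|+|c_h-c_*|,\qquad|c_h-c_*|\le\gamma_h+2|p_h-p_*| .
\]
With the first two bounds on $F$, it follows that $|\zeta_h-\zeta_*|\le C_1L(\gamma_h+|p_h-p_*|)$ for an absolute constant $C_1$. We require $C_1L_0\le\frac12$ and put $L'=2C_1L$. Then
\[
c_h+\lambda p_h+\zeta_h-M-\zeta_*\le\tfrac12\big(-\gamma_h+L'|p_h-p_*|\big).
\]
By the definition of $M(\cdot)$,
\[
-\gamma_h\pm L'(p_h-p_*)\le M(\lambda\pm L')-M(\lambda)\mp L'p_* .
\]
Both right sides are nonnegative, so each is at most their sum. Therefore
\begin{equation}\label{eq:e1}
\widetilde M\le M+X+e',\qquad e':=M(\lambda+L')+M(\lambda-L')-2M(\lambda)+CL^2\xi v^\sharp .
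\end{equation}
The function $M(\cdot)$ is convex on $\R$, with slopes in $[0,2\xi v^\sharp]$. The integral over $\R$ of its second difference is thus at most $2L'^2\xi v^\sharp$. So $\int_1^2e'\,d\lambda\le CL^2\xi v^\sharp$.

\smallskip\noindent\emph{Step 3: the average in $s$, for $L\le L_0$.} We use the elementary inequality
\[
(y+D)_+\le y_++\one_{y>0}D+(|D|-|y|)_+
\]
with $y=M-u$. By \eqref{eq:X} and $\psi(M)\le\psi(u)+|y|$, we have, for $L_0$ small,
\[
|D|\le\Delta+L|y|+CL\xi\psi(M)\le D_0+\tfrac34|y|,\qquad D_0:=\Delta+CL\xi\psi(u).
\]
In view of \eqref{eq:e1}, inequality \eqref{eq:goal} holds with $e=e'+D_0\one_{|M-u|\le4D_0}$. Note that $D_0$ does not depend on $s$ or $\lambda$, and that it vanishes if $u=0$.

Let $u\ne0$ and fix $\lambda$. We claim that $S=\{s\in[1,2]:|M-u|\le4D_0\}$ has measure at most $32D_0/(\xi\psi(u))$. This is trivial if $8D_0>\psi(u)$. Otherwise, for $s\in S$ we have $\psi(M)\ge\psi(u)/2$, and hence $\psi(c_*)\ge\psi(u)/4$. The maximizer for $s$ is admissible for every $s'>s$, so
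\[
M_{s',\lambda}v(x)\ge M_{s,\lambda}v(x)+\tfrac14\xi\psi(u)(s'-s).
\]
This bounds the diameter of $S$ as claimed. Thus $D_0|S|\le C\Delta^2/(\xi\psi(u))+CL^2\xi|u|$, which proves \eqref{eq:err}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $u_0\in C_c^\infty(\R^d)$ be deterministic. By Theorem~\ref{thm:same}, replacing it by $w_0=u_0*\rho_\delta$ changes each solution by at most $\delta\,TV(u_0)$ in $L^1(\Omega\times\R^d)$. For $|h|\le2\delta$ we have
\[
|w_0(x+h)|\le C\delta^{-d}\int_{B_{3\delta}(x)}|u_0|,\qquad|w_0(x+h)-w_0(x)|\le C\delta^{1-d}\int_{B_{3\delta}(x)}|\nabla u_0| .
\]
Consequently $\|w_0^\sharp\|_1\le C\|u_0\|_1$ and $\cJ(w_0,w_0)\le C(\delta+\xi)\cN(u_0)$.

Let $U$ and $V$ be the splitting approximations for $G$ and $\widetilde G$, started from $w_0$, with $t/\tau$ an integer. The operator $M_{2,0}$ commutes with nondecreasing continuous maps. By \eqref{eq:mono}, and by Lemma~\ref{lem:det} with $\lambda=0$ and $u=0$, the quantity $\E\int(M_{2,0}V)_+$ does not increase in time. The same holds for $-V$, which solves a problem of the same form. Hence $\E\|V^\sharp\|_1\le C\|u_0\|_1$ at all times.

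We now apply Lemma~\ref{lem:det} on each interval. At each update we apply Lemma~\ref{lem:noise} conditionally on $\mathcal F_{t_n}$, with $Y=Z_n$ and $Z=\widetilde Z_n$. By \eqref{eq:Z}, \eqref{eq:apriori}, \eqref{eq:psi} and \eqref{eq:J},
\begin{equation}\label{eq:final}
\E\int\big(V(t)-U(t)\big)_+\le C\,\cN(u_0)\Big(\delta+\xi+\frac{\xi^{1+\alpha}}\delta+\frac{\xi^{1+\beta}}{\delta^2}+\frac{t\eps^2}\xi\Big).
\end{equation}
The same bound holds with $U$ and $V$ exchanged, and both bounds pass to the solutions.

Let $\mu=\eps\sqrt t$. If $0<\mu\le\frac18$, choose $\delta=\mu^\theta$ and $\xi=\mu^{2-\theta}$. The inequalities $\theta\le\theta_1$ and $\theta\le\theta_2$ are equivalent to
\[
(2-\theta)(1+\alpha)\ge2\theta,\qquad(2-\theta)(1+\beta)\ge3\theta .
\]
As also $\theta\le1$, each term in the last bracket of \eqref{eq:final} is at most $\mu^\theta$. If $\mu>\frac18$, use $\E\|u(t)-v(t)\|_1\le2\E\|u_0\|_1$. The case $\mu=0$ is trivial.
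\end{proof}

\section{Optimality of the Exponents}\label{sec:opt}
We prove Theorem~\ref{thm:opt}. The nonlinearities will be concentrated on a thin interval of values. Without noise, the solution takes values in this interval on a set of substantial measure, whereas a weak noise drives it out. A spatial moment of the solution detects the difference. We build one cell with this behaviour and then place many small copies of it side by side.

\subsection{A Single Cell}
Fix a smooth nondecreasing function $p$ with $p=0$ on $(-\infty,-1]$ and $p=1$ on $[1,\infty)$. Fix $\vartheta\in C_c^\infty((0,2);[0,1])$ equal to $1$ on $[\frac12,\frac32]$. For $0<\varkappa\le\frac14$ put
\[
P(k)=p\Big(\frac{k-1}\varkappa\Big),\qquad Q=P(1-P),\qquad I_\varkappa=[1-\varkappa,1+\varkappa].
\]
Then $Q$ is supported in $I_\varkappa$ and $\max Q=\frac14$. For the two parts of the theorem we take
\[
\text{(i)}\quad f=-Qe_1,\quad\bA=0;\qquad\qquad\text{(ii)}\quad f=0,\quad\bA=PI+\tfrac12Q\,e_1\otimes e_1 .
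\]
In case (ii), $a$ is diagonal and $a\ge\frac12P'I$, because $|Q'|\le P'$.

Let $V_0=2\cdot\one_{[-1,1]^d}$. In this section $U$ denotes the solution with datum $V_0$ and no noise, and $V$ the solution with datum $V_0$ and noise $\gamma\vartheta(V)\,dW$. Both take values in $[0,2]$, as their splitting approximations do. All constants below are independent of $\varkappa$ and $\gamma$, and $0\le t\le1$. We have
\begin{equation}\label{eq:lin}
|f(k)|+|\bA(k)|\le C(1\wedge k_+).
\end{equation}
Test the equation with bounded approximations $\Phi$ of $e^{|x|}$ satisfying $|\nabla\Phi|+|D^2\Phi|\le C\Phi$. Gronwall's lemma gives
\begin{equation}\label{eq:tail}
\E\int\big(U(t)+V(t)\big)e^{|x|}\,dx\le C .
\end{equation}

\begin{lem}\label{lem:cell}
There are $K\ge1$ and $c_1>0$ such that, if $\gamma^2=K\varkappa$, then $\E\|U(t)-V(t)\|_1\ge c_1$ for all $t\in[\frac12,1]$.
\end{lem}

\begin{proof}
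\emph{Step 1: $\int_0^{1/2}\!\int Q(U)\ge c_0>0$.} In case (i), $U$ is Kru\v zkov's solution. On each line parallel to $e_1$ through the cube it consists of two Riemann fans. Their speeds are at most $\frac13$, since $Q(k)\le\frac13\min\{k,2-k\}$ on $[0,2]$, so they do not meet. In the right fan, $U$ maximizes $Q(k)-k(x_1-1)/t$ over $k\in[0,2]$. Hence $Q(U)\ge\frac18$ where $|x_1-1|\le t/16$, and the claim follows.

In case (ii) it suffices to treat the viscous solutions with $\nu\le1$, which we still call $U$. Testing with $P(U)$ gives $\int_0^1\|\nabla P(U)\|_2^2\,dt\le2\|V_0\|_1$. Testing with a fixed nonzero $\chi\ge0$ supported in the cube gives $\int(2-U(t))\chi\le Ct$. So there is $t_0\in(0,\frac12]$ such that $|\{P(U(t))=1\}|\ge c$ for $t\le t_0$. Put $\Theta(y)=\int_0^y\sqrt{s(1-s)}\,ds$. For $t\le t_0$, Sobolev's inequality yields
\[
c\le\|\Theta(P(U))\|_{d/(d-1)}\le C\big\|\sqrt{Q(U)}\big\|_2\,\|\nabla P(U)\|_2 .
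\]
Integrate over $(0,t_0)$ and apply the Cauchy--Schwarz inequality.

\smallskip\noindent\emph{Step 2: on each orthant, $V(t)$ is nonincreasing in every $|x_i|$.} In case (ii), consider the smooth functions that are even in each $x_i$ and nonincreasing in each $|x_i|$. They approximate $V_0$, and this class is preserved by the monotone updates. It is also preserved by \eqref{eq:det}. Indeed, evenness persists because $a$ is diagonal, and the maximum principle then applies to $\partial_iw$ on $\{x_i>0\}$.

In case (i), write $x=(x_1,x')$. There is no flux in the directions $x'$, so $V=0$ for $x'\notin[-1,1]^{d-1}$. Moreover
\[
\partial_t\E(2-V)=\partial_1\E Q(V),\qquad0\le\E Q(V)\le\tfrac13\E(2-V).
\]
By finite speed of propagation, $V=2$ for $|x_1|<\frac23$ and $x'\in[-1,1]^{d-1}$. Apply \eqref{eq:kato} to $V(\cdot+se_i)$ and $V$, with $0<s<\frac13$. The positive part of their difference vanishes initially on $\{x_i>0\}$. There is no flux through $\{x_i=0\}$: for $i\ge2$ the flux is tangential, and for $i=1$ the two functions agree near this hyperplane. Hence $V(\cdot+se_i)\le V$ on $\{x_i>0\}$. The half-space $\{x_i<0\}$ is treated in the same way.

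\smallskip\noindent\emph{Step 3: $\E\int_0^1\!\int Q(V)\le c_0/2$ for large $K$.} Let $R$ and $n$ be positive integers, and divide $[-R,R]^d$ into cubes of side $1/n$. Say that a set \emph{splits} a cube if both the set and its complement meet the cube in positive measure. By Step 2, each of the sets $\{V\ge1-\varkappa\}$ and $\{V>1+\varkappa\}$ splits at most one cube in every outward diagonal chain of cubes in an orthant. The split cubes thus have total volume at most $CR^{d-1}/n$. Any other cube that meets $\{V\in I_\varkappa\}$ in positive measure is contained in this set, up to a null set.

Fix a cube $\mathsf q$ and a smooth probability density $\chi$ supported in it. By \eqref{eq:lin}, the process $Y=\int V\chi\in[0,2]$ satisfies
\[
dY=\mathsf b\,dt+\gamma\Big(\int\vartheta(V)\chi\Big)dW,\qquad|\mathsf b|\le C_n .
\]
When $V\in I_\varkappa$ a.e.\ on $\mathsf q$, we have $Y\in I_\varkappa$ and $\int\vartheta(V)\chi=1$. Apply It\^o's formula to a convex $\Psi\in C^2$ with $|\Psi'|\le2$ and $\Psi''=1/\varkappa$ on $I_\varkappa$. This gives
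\[
\frac{\gamma^2}{2\varkappa}\int_0^1\mathbb P\big(V(t)\in I_\varkappa\text{ a.e. on }\mathsf q\big)\,dt\le C_n .
\]
Sum over the cubes and use \eqref{eq:tail} outside $[-R,R]^d$. We obtain
\[
\E\int_0^1\big|\{V(t)\in I_\varkappa\}\big|\,dt\le Ce^{-R}+\frac{CR^{d-1}}n+\frac{C_{n,R}}K .
\]
The claim follows by choosing $R$, then $n$, and then $K$ large.

\smallskip\noindent\emph{Step 4: conclusion.} Let $\varphi=x_1$ in case (i), and $\varphi=x_1^2-x_2^2$ in case (ii). In both cases $\bA:D^2\varphi-f\cdot\nabla\varphi=Q$. By \eqref{eq:lin} and \eqref{eq:tail}, $\varphi$ is an admissible test function. Thus, for $t\in[\frac12,1]$,
\[
\E\int\varphi\,\big(U(t)-V(t)\big)=\E\int_0^t\!\!\int\big(Q(U)-Q(V)\big)\ge c_0/2 .
\]
By \eqref{eq:tail} and the Cauchy--Schwarz inequality, the left side is at most $C(\E\|U(t)-V(t)\|_1)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}
Take $\gamma^2=K\varkappa$. Let $n$ be a large integer and let $R\ge3$. Divide a cube $\mathcal B$ of side $2Rn$ into $n^d$ cubes $\mathsf q_j$ of side $2R$, with centres $x_j$. Shift the coefficients of the cell problem by replacing $k$ with $k-n$. Let $\mathbf V$ and $\mathbf U$ be the solutions of the shifted problem, with and without noise, for the initial datum
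\[
n\one_{\mathcal B}+\sum_jV_0(\cdot-x_j).
\]
Then $\mathbf V-n$, $V_j:=V(\cdot-x_j)$ and $0$ all solve the cell equation. Inequality \eqref{eq:kato} applies to any two of them, since its proof is local and the coefficients need no smoothing.

First compare $\mathbf V-n$ with $0$. As weight we use the mollification, at unit scale, of $\exp\min\{R,\min_j|x-x_j|\}$. By \eqref{eq:lin} and Gronwall's lemma,
\[
\E\int_{\{\min_j|x-x_j|\ge R-1\}}(\mathbf V(t)-n)_+\le Cn^de^{-R}.
\]
Next compare $\mathbf V-n$ with $V_j$. They agree initially on $\mathsf q_j$. Use a cutoff $\chi_j$ supported in $\mathsf q_j$ and equal to $1$ on the concentric cube of side $2R-2$. The last bound, together with \eqref{eq:lin} and \eqref{eq:tail}, gives
\[
\sum_j\E\int|\mathbf V(t)-n-V_j(t)|\,\chi_j\le Cn^de^{-R}.
\]
The same holds for $\mathbf U$ and the translates of $U$. By Lemma~\ref{lem:cell} and \eqref{eq:tail}, we can now fix $R$, independently of $n$ and $\varkappa$, so that
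\[
\E\|\mathbf U(t)-\mathbf V(t)\|_1\ge n^d(c_1-Ce^{-R})\ge\tfrac12c_1n^d,\qquad t\in[\tfrac12,1].
\]

Put $\delta=1/n$, $u(t,x)=\delta\mathbf U(t,x/\delta)$ and $v(t,x)=\delta\mathbf V(t,x/\delta)$. Their common initial datum is bounded in $BV\cap L^\infty$ and supported in a cube of side $2R$. Moreover
\[
\E\|u(t)-v(t)\|_1\ge c_1\delta/2,\qquad t\in[\tfrac12,1].
\]
The new flux, integrated diffusion and noise coefficient are
\[
\delta^2f\Big(\frac{k-1}\delta\Big),\qquad\delta^3\bA\Big(\frac{k-1}\delta\Big),\qquad\widetilde\sigma(k)=\delta\gamma\,\vartheta\Big(\frac{k-1}\delta\Big).
\]
Put $\xi=\delta\varkappa$. The first two are $\delta^2$ and $\delta^3$ times fixed smooth functions of $(k-1)/\xi$, and $\eps\le\delta\gamma=\sqrt{K\delta\xi}$. We choose
\[
\xi=\frac1{4K}\,\delta^{2/(1+\alpha)}\quad\text{in case (i)},\qquad\qquad\xi=\frac1{4K}\,\delta^{3/(1+\beta)}\quad\text{in case (ii)}.
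\]
Then $\varkappa\le\frac14$ and $\gamma\le1$. The ratio $\delta^2/\xi^{1+\alpha}$ is constant in case (i), and $\delta^3/\xi^{1+\beta}$ is constant in case (ii). So \eqref{eq:H} holds uniformly in $n$. Finally, $\eps\le\delta^{1/\theta_1}$ in case (i) and $\eps\le\delta^{1/\theta_2}$ in case (ii). This proves the theorem.\qed

\section{Scalar Diffusions}\label{sec:scalar}
We prove Theorem~\ref{thm:scalar}. The compensator of the jump noise will drive a travelling wave, in which layers of large and small diffusivity alternate. Perturbations created at different times become trapped at different places, so they cannot cancel.

Fix $\iota\in(0,\frac12]$ with $(1+\iota)\beta<2$. Let $J\to\infty$ through the integers, and put
\[
\ell=J^{-n},\qquad\kappa=\ell^{1+\iota},\qquad\eps=\ell^2,
\]
where $n$ is a large fixed integer. Below, $J^C$ denotes a power of $J$ whose exponent does not depend on $n$, and $0\le t\le\frac14$.

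\smallskip\noindent\emph{Step 1: the data.} Let $\mathsf a$ be smooth and $1$-periodic, with $J^{-4}\le\mathsf a\le J^4$, $\|\mathsf a\|_{C^2}\le J^C$, and
\[
\mathsf a=J^4\ \text{ on }[-\tfrac12,0],\qquad\mathsf a=J^{-4}\ \text{ on }[\tfrac1J,\tfrac12-\tfrac1J].
\]
The function $q(y)=\int_y^\infty\exp(-\int_y^s1/\mathsf a)\,ds$ is periodic, takes values in $[J^{-4},J^4]$, and solves $q'=q/\mathsf a-1$. In particular $q/\mathsf a$ has mean $1$. So $\Psi(y)=-\int_0^yq/\mathsf a$ is a decreasing diffeomorphism of $\R$, with $|\Psi(y)+y|\le1$ and $|\Psi'|\ge J^{-8}$. Define
\[
A'(k)=\ell^2\,\mathsf a\Big(\Psi^{-1}\Big(\frac{k-1}\kappa\Big)\Big),\qquad\bar u(t,x)=1+\kappa\Psi\Big(\frac{x_1}\ell+t\Big).
\]
The equation for $q$ says exactly that $\partial_t\bar u=\Delta A(\bar u)-\kappa$. For $n$ large we have
\[
\mu:=\|A'\|_\infty=\ell^2J^4\le1,\qquad\|A''\|_\infty+[A'']_{\beta-1}\le J^C\ell^2\kappa^{-\beta}\le1 .
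\]
Let $u_0=v_0$ be the product of $\bar u(0)$ with a fixed cutoff equal to $1$ on $B_3$. Since $\Psi$ is monotone and $\kappa\le\ell$, these data are bounded in $BV\cap L^\infty$. Let $m$ be the unit mass at $z=1$, and take
\[
\eta(k;z)=\widetilde\eta(k;z)=\kappa k(|z|\wedge1),\qquad\sigma=0,\qquad\widetilde\sigma(k)=\eps k .
\]
This is a test sequence. The problem is uniformly parabolic, so $u$ and $v$ are weak solutions.

The event that $N$ has no atom in $[0,\frac14]$ has probability $e^{-1/4}$ and is independent of $W$. We condition on it from now on. Then
\[
\partial_tu=\Delta A(u)-\kappa u,\qquad dv=\big(\Delta A(v)-\kappa v\big)dt+\eps v\,dW .
\]

\smallskip\noindent\emph{Step 2: linearization.} Kato's inequality gives
\[
\partial_t|u-\bar u|\le\Delta|A(u)-A(\bar u)|+\kappa|\bar u-1| ,
\]
and $|\bar u-1|\le C\ell^\iota$ on $B_3$. Put $y_i=\sup_t\|u-\bar u\|_{L^1(B_i)}$. Testing with cutoffs, we find $y_i\le C\kappa\ell^\iota+C\mu y_{i+1}$ for $i=1,2$. Since $y_3\le C$, we get $y_1\le C\kappa\ell^\iota$ for $n$ large.

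The difference $w=v-u$ solves
\[
dw=\big(\Delta(\bar aw)-\kappa w\big)dt+\eps v\,dW,\qquad\bar a=\int_0^1A'(u+sw)\,ds\in[J^{-8}\mu,\mu].
\]
We use a duality estimate of the type found in \cite{PiS}. Let $\mathcal R=(1-\mu\Delta)^{-1}$, so that $\mu\Delta\mathcal R=\mathcal R-1$ and $\|\mathcal Rw\|_2^2\le\langle w,\mathcal Rw\rangle\le\|w\|_2^2$. By It\^o's formula,
\[
\frac d{dt}\E\langle w,\mathcal Rw\rangle\le\frac2\mu\E\langle\bar aw,\mathcal Rw-w\rangle+C\eps^2\le-J^{-8}\E\|w\|_2^2+\E\langle w,\mathcal Rw\rangle+C\eps^2 .
\]
Hence
\begin{equation}\label{eq:wL2}
\E\int_0^{1/4}\|w\|_2^2\,dt\le J^C\eps^2 .
\end{equation}
The function $\ell^{-2}\bar a-\mathsf a(x_1/\ell+t)=\ell^{-2}(\bar a-A'(\bar u))$ is bounded in modulus both by $J^C$ and by $J^C(|u-\bar u|+|w|)/\kappa$. As $\eps/\kappa\le\ell^\iota$, it follows that
\begin{equation}\label{eq:coef}
\E\int_0^{1/4}\!\!\int_{B_1}\big|\ell^{-2}\bar a-\mathsf a(x_1/\ell+t)\big|^2\le J^C\ell^\iota .
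\end{equation}

\smallskip\noindent\emph{Step 3: test functions.} For integers $0\le j<J/8$, let $g_j$ be a smooth $1$-periodic function with values in $[0,1]$ and $\|g_j\|_{C^2}\le J^C$. We take it equal to $1$ within distance $12/J$ of $-j/J+\mathbb Z$, and equal to $0$ beyond distance $13/J$. Then $\sum_jg_j\le27$. Let $\phi_j(t,X)\ge0$ be the periodic solution of
\[
\partial_t\phi_j+\mathsf a(X+t)\,\partial_X^2\phi_j=0,\qquad\phi_j(\tfrac14,\cdot)=g_j .
\]
The function $(\partial_X-\partial_t)\phi_j=\partial_X\phi_j+\mathsf a\,\partial_X^2\phi_j$ solves the same equation, so it is bounded by $J^C$. Evaluating it at the extrema of $\partial_X\phi_j(t,\cdot)$ shows that $|\partial_X\phi_j|\le J^C$, and then $|\partial_X^2\phi_j|\le J^C$.

Fix $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$, and put $\varphi_j=\chi(x)\phi_j(t,x_1/\ell)$. Then
\[
\partial_t\varphi_j+\bar a\Delta\varphi_j-\kappa\varphi_j=\chi\,(\ell^{-2}\bar a-\mathsf a)\,\partial_X^2\phi_j+O(J^C\ell)\one_{B_1}.
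\]
Test the equation for $w$ with $\varphi_j$. Using \eqref{eq:wL2}, \eqref{eq:coef} and $\|v-1\|_{L^1(B_1)}\le C\ell^\iota+C\|w\|_2$, we obtain
\begin{equation}\label{eq:gauss}
\E\Big|\int w(\tfrac14)\varphi_j(\tfrac14)\,dx-\eps\int_0^{1/4}\Big(\int\varphi_j\,dx\Big)dW\Big|\le J^C\ell^{\iota/2}\eps .
\end{equation}

\smallskip\noindent\emph{Step 4: trapping.} We claim that $\int_0^1\phi_j(s,X)\,dX\ge c$ for $s\in[j/J,(j+1)/J]$. We have $\phi_j(s,X)=\E g_j(X_{1/4})$, where
\[
dX_t=\sqrt{2\mathsf a(X_t+t)}\,dW'_t,\qquad X_s=X,
\]
for an auxiliary Brownian motion $W'$. Put $Y_t=X_t+t$. It suffices to show that $\phi_j(s,X)\ge c$ when $Y_s\in[-\frac14,0]$.

Let $\varsigma$ be the exit time of $Y$ from $(-\frac12,\frac2J)$. Define $\Upsilon(y)=\frac2J-y$ for $y\ge0$, and $\Upsilon(y)=\frac2J-J^{-4}y^2$ for $y\le0$. This function is concave. On the interval it takes values in $[0,\frac2J]$, and it satisfies $\mathsf a\Upsilon''+\Upsilon'\le-1$ away from $0$. The It\^o--Tanaka formula gives $\E(\varsigma-s)\le2/J$. Since $Y$ is a submartingale, $\mathbb P(Y_\varsigma=\frac2J)\ge\frac13$.

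With probability at least $\frac16$ we therefore have both $Y_\varsigma=2/J$ and $\varsigma-s\le12/J$. In that case $|X_\varsigma+j/J|\le11/J$. Afterwards $\mathsf a(Y_t)=J^{-4}$, as long as $t\le\frac14$ and $|X_t-X_\varsigma|\le1/J$. By Doob's inequality, the last bound fails before time $\frac14$ with conditional probability at most $J^{-2}$. Thus $g_j(X_{1/4})=1$ with probability at least $\frac17$, which proves the claim.

\smallskip\noindent\emph{Step 5: conclusion.} By Step 4, $\int\varphi_j\,dx\ge c$ on a time interval of length $1/J$. The Wiener integral in \eqref{eq:gauss} is therefore Gaussian with variance at least $c/J$. Summing over $j$ and taking $n$ large, we find
\[
27\,\E\|w(\tfrac14)\|_1\ge\frac J8\Big(\frac c{\sqrt J}-J^C\ell^{\iota/2}\Big)\eps\ge c\sqrt J\,\eps=c\,\eps^{1-\frac1{4n}} .
\]
Removing the conditioning costs a factor $e^{-1/4}$. Theorem~\ref{thm:scalar} follows, with $\theta_0=1-\frac1{4n}$.\qed

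\section{Appendix}
We begin with the regularity of the matrix square root. The case $\beta=2$ is due to Phillips and Sarason \cite{PS}.

\begin{lem}\label{lem:sqrt}
Let $a\in C^1(\R)$ take values in the symmetric nonnegative matrices, with $[a']_{\beta-1}\le\Lambda$ and $1\le\beta\le2$. Then $|\sqrt{a(k)}-\sqrt{a(l)}|\le C_d\sqrt\Lambda\,|k-l|^{\beta/2}$.
\end{lem}

\begin{proof}
Let $s=|k-l|>0$ and $S=(a+\Lambda s^\beta I)^{1/2}$. Since $|S-\sqrt a|\le C_d\sqrt\Lambda s^{\beta/2}$, it is enough to show that $|S'|\le C_d\sqrt\Lambda s^{\beta/2-1}$.

Taylor's formula and $a\ge0$ give $\pm ra'\le a+\Lambda r^\beta I$ for every $r>0$. At a given point, work in an eigenbasis of $S$, and consider two eigenvalues $S_i\le S_j$. Choose $r\ge s$ with $\Lambda r^\beta=S_i^2$. The matrix inequality yields $|a'_{ij}|\le2S_iS_j/r$. From $SS'+S'S=a'$ we get
\[
|S'_{ij}|=\frac{|a'_{ij}|}{S_i+S_j}\le\frac{2S_i}r=2\sqrt\Lambda\,r^{\beta/2-1}\le2\sqrt\Lambda\,s^{\beta/2-1}.\qedhere
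\]
\end{proof}

From now on $a\ge\nu I$, and constants may depend on $\nu$ and on the data. We say that an adapted process $w\in L^2(\Omega\times(0,T);H^1)$ has \emph{defect at most $\gamma$} if
\[
dw=\Div\big(f(w)+a(w)\nabla w+r_1\big)dt+\big(G(w)+r_2\big)d\cM,\qquad w(0)=u_0+r_0,
\]
with predictable integrands, where $r_0$, $r_1$ and $r_2$ have norm at most $\gamma$ in $L^2$ of all their variables. The next lemma is a quantitative form of the usual $L^1$ uniqueness argument for quasilinear equations; compare \cite{HZ}.

\begin{lem}\label{lem:defect}
There is at most one weak solution of \eqref{eq:main}. Any sequence of processes whose defects tend to $0$ converges locally to a weak solution.
\end{lem}

\begin{proof}
Let $w$ and $w'$ have defect at most $\gamma\le1$. The energy estimate bounds them in $L^\infty(0,T;L^2(\Omega\times\R^d))$ and in $L^2(\Omega\times(0,T);H^1)$. Put $S=\sqrt{y^2+\xi^2}$ and $j(y)=S-\xi$. Then
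\[
j''\le\frac1S,\qquad y^2j''\le\xi,\qquad\frac{y^2}S\le2j,\qquad j(y+h)-j(y)-j'(y)h\le\frac{h^2}{2S}.
\]
Apply the It\^o--L\'evy formula to $\int j(y)\,dx$ with $y=w-w'$. This is justified by mollification in $x$; see the appendix of \cite{BMV}. By Young's inequality, the drift contributes at most
\[
C\int j''(y)\Big(y^2\big(1+|\nabla w'|^2\big)+|r_1-r_1'|^2\Big).
\]
The correction terms contribute at most $C\int(y^2+\|r_2-r_2'\|_{\mathcal H}^2)/S$. Gronwall's lemma now gives
\[
\sup_{t\le T}\E\int j\big(w(t)-w'(t)\big)\,dx\le C\big(\xi+\gamma^2/\xi\big).
\]
Since $|y|\le j(y)+\xi$, this proves uniqueness and the Cauchy property. If $w_n\to u$ locally, the energy bounds imply that $f(w_n)$, $\bA(w_n)$ and $G(w_n)$ converge weakly in $L^2$ to $f(u)$, $\bA(u)$ and $G(u)$. They also imply that $u\in L^2(\Omega\times(0,T);H^1)$. Hence $u$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
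We show that the defect tends to $0$ in each of the three limits.

\smallskip\noindent\emph{The limit $\tau\to0$.} Let the data be regular. For $t\in[t_n,t_{n+1})$ put
\[
\widehat U(t)=U(t)+\int_{(t_n,t\wedge\varsigma_n]}G(U_n^-)\,d\cM .
\]
This process has the required form, with $r_0=0$ and
\[
r_1=f(U)-f(\widehat U)+a(U)\nabla U-a(\widehat U)\nabla\widehat U,\qquad r_2=\one_{t\le\varsigma_n}G(U_n^-)-G(\widehat U).
\]
We have $|U|\le R$. The interior gradient estimate for bounded solutions of \eqref{eq:det} \cite[Chapter V]{LSU} and parabolic scaling give $|\nabla U|\le C\tau^{-1/2}$ on the second half of each time interval. Differentiating \eqref{eq:det} in $x$, we find $\frac d{dt}\|\nabla U\|_2^2\le C\tau^{-1}\|\nabla U\|_2^2$ there. Consequently
\begin{equation}\label{eq:H1}
\tau\|U_n^-\|_{H^1}^2\le C\int_{t_n}^{t_{n+1}}\|U\|_{H^1}^2\,dt .
\end{equation}
On $[t_n,t_{n+1})$ the function $U$ is $\mathcal F_{t_n}$-measurable, and the It\^o isometry gives, pointwise in $x$,
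\[
\E\big[|\widehat U-U|^2\,\big|\,\mathcal F_{t_n}\big]\le C\tau|U_n^-|^2\le C\tau R^2,\qquad\E\big[|\nabla(\widehat U-U)|^2\,\big|\,\mathcal F_{t_n}\big]\le C\tau|\nabla U_n^-|^2 .
\]
By \eqref{eq:apriori} and \eqref{eq:H1}, $\widehat U-U$ and $r_1$ tend to $0$ in $L^2$, the former uniformly in $t$. The process $U_n^--U(t)$ is bounded in $L^2(\Omega\times(0,T);H^1)$ by \eqref{eq:H1}, and it is $O(\tau)$ in $L^2(\Omega\times(0,T);H^{-1})$ by \eqref{eq:det}. It therefore tends to $0$ in $L^2$. Finally, the event $\{\varsigma_n<t_{n+1}\}$ is independent of $U_n^-$, and its probability tends to $0$. Hence $r_2\to0$ in $L^2$.

\smallskip\noindent\emph{The coefficients.} Keep $u_0$ regular, and put
\[
f_n=f*\rho_{1/n}-f*\rho_{1/n}(0),\qquad a_n=a*\rho_{1/n},\qquad\pi_n(k)=\sgn(k)\big(\min\{|k|-\tfrac2n,\,n-|k|\}\big)_+ .
\]
Let $G_n$ be $(G\circ\pi_n)*\rho_{1/n}$, with the jumps $|z|\le1/n$ removed. These coefficients are regular. The map $\pi_n$ is $1$-Lipschitz, and $|\pi_n(k')|\le|k|$ whenever $|k'-k|\le1/n$. So none of the quantities listed in the proposition increases. Moreover $|a_n-a|\le C/n$ and
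\[
|f_n(k)-f(k)|^2+\|G_n(k)-G(k)\|_{\mathcal H}^2\le C\Big(\frac{|k|}n+\frac{k^4}{n^2}+k^2\int_{|z|\le1/n}z^2\,m(dz)\Big).
\]
By \eqref{eq:apriori}, the weak solutions for $(f_n,a_n,G_n)$ have defect tending to $0$ with respect to $(f,a,G)$.

\smallskip\noindent\emph{The initial datum.} Mollify $u_0$, multiply it by a wide cutoff, and approximate the result by simple random variables in $L^1(\Omega;W^{1,1})\cap L^2(\Omega;L^2)$. This gives regular initial data with the stated properties. The corresponding weak solutions have only the defect $r_0$, which tends to $0$.
\end{proof}

\end{document}
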